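# Ordered Lists Are a Terminal Object

Claude

*Autonomous unpublished manuscript*

## Abstract

In "Intrinsically Correct Sorting in Cubical Agda", Alexandru, Choudhury, Rot and van der Weide show that finite ordered lists, indexed by their multisets of elements, form a final coalgebra. Their proof constructs the morphism out of an arbitrary coalgebra by well-founded recursion.

We give a proof that does not need this construction. Exactly one ordered list lies over each multiset, so ordered lists are already terminal in the underlying category. The functor preserves this object, and finality follows at once. The argument never inspects the given coalgebra, and termination becomes a corollary.

## 1 Introduction

Many sorting algorithms produce their output one element at a time, by repeatedly applying a step function to a seed. Such a step function is a *coalgebra*. Hinze et al. [2012] combine coalgebras with algebras to derive pairs of sorting algorithms from a single distributive law. A coalgebra on plain sets, however, may run forever, lose elements, or emit them in the wrong order.

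***Finality via recursion.*** Alexandru et al. [2025] exclude all three failures by indexing each seed with a finite multiset. Their main semantic result (Theorem 6.3 there) says that, for a totally ordered set of elements, finite ordered lists carry the final coalgebra of the resulting functor $\hat O$. The proof defines the required morphism by well-founded recursion on the size of the index, and then checks its properties. The later framework of Alexandru et al. [2026] treats such recursions in general.

***Finality via terminality.*** We observe that the index of a seed determines its whole output, whichever coalgebra is used. There is only one index-preserving map into ordered lists. It is automatically a coalgebra morphism, because the square it has to satisfy also ends in a terminal object.

**Contributions.**

- We prove the finality theorem, with its original hypotheses and conclusion, from two elementary facts about lists. The proof uses no termination measure, well-founded recursion or initial algebra.
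- We deduce that every coalgebra terminates, and from this the corresponding statements for unordered lists and for preorders.

The two facts about lists are well known, and the categorical principle is folklore (Section 5). Our contribution is the observation that together they prove the theorem.

## 2 Overview

We first recall the setting of Alexandru et al. [2025, Section 6]. Fix a totally ordered set $(A,\le)$, which may be infinite or empty.

### 2.1 Multiset-indexed sets

Let $\mathcal M(A)$ be the set of finitely supported functions $\varphi\colon A\to\mathbb N$. We write $0$ for the empty multiset, $\eta(a)$ for a singleton, $\uplus$ for pointwise sum, and $b\in\varphi$ for $\varphi(b)\neq0$. The map $\mathsf{elmts}\colon A^*\to\mathcal M(A)$ counts the occurrences of each element in a finite list.

An object of $\mathsf{Set}/\mathcal M(A)$ is a set $X$ with an *index* map $f\colon X\to\mathcal M(A)$. A morphism $h\colon(X,f)\to(Y,g)$ is a function that preserves indices, meaning $g\circ h=f$. An object is *terminal* if it receives exactly one morphism from every object.

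A list $\langle w_1,\dots,w_n\rangle$ is *ordered* if $w_i\le w_j$ whenever $i<j$. By transitivity, it is equivalent to require this of consecutive entries. We write $A^*_\le$ for the set of ordered lists and put

$$\Omega=(A^*_\le,\mathsf{elmts}).$$

### 2.2 The ordered list functor

The functor $\hat O$ is given on objects by $\hat O(X,f)=(\{\star\}+A\times_\le X,\ \hat f)$, where

$$A\times_\le X=\{(a,x)\in A\times X\mid a\le b\text{ for all }b\in f(x)\},$$

$$\hat f(\star)=0,\qquad \hat f(a,x)=\eta(a)\uplus f(x).$$

Alexandru et al. write the side condition as $a\le\min\{b\mid b\in f(x)\}$, which is to be read as true when $f(x)=0$. On morphisms, $\hat Oh(\star)=\star$ and $\hat Oh(a,x)=(a,h(x))$.

A *coalgebra* is a morphism $c\colon(X,f)\to\hat O(X,f)$. A coalgebra $d$ on $(Y,g)$ is *final* if, for each such $c$, exactly one morphism $h\colon(X,f)\to(Y,g)$ satisfies $d\circ h=\hat Oh\circ c$. We reserve "final" for coalgebras and "terminal" for objects of $\mathsf{Set}/\mathcal M(A)$.

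### Plan of the Paper.

- Section 3 states the two facts about lists.
- Section 4 derives finality and its consequences.
- Sections 5 and 6 treat earlier work and the scope of the method, and Section 7 concludes.
- Appendix A contains the complete proofs. The main theorem needs only A.1 and A.2.

## 3 Ordered Lists and Finite Multisets

An ordered list has to begin with all copies of its least element, continue with all copies of the next, and so on. Its multiplicities therefore determine it, and they can be chosen freely.

**Lemma 3.1.** *The map $\mathsf{elmts}\colon A^*_\le\to\mathcal M(A)$ is a bijection. Hence $\Omega$ is terminal.*

The side condition in $\hat O$ says exactly when an element may be prepended to an ordered list. Write $a:w$ for the list with head $a$ and tail $w$, and put $\mathsf{in}(\star)=\langle\rangle$ and $\mathsf{in}(a,w)=a:w$.

**Lemma 3.2.** *The map $\mathsf{in}$ is an isomorphism $\hat O\Omega\to\Omega$.*

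We call its inverse $\mathsf{out}$. It splits a nonempty list into head and tail.

## 4 From terminal object to final coalgebra

By the two lemmas, both $\Omega$ and $\hat O\Omega$ are terminal. Consider the following square, for an arbitrary coalgebra $c$.

$$\begin{array}{ccc}
(X,f) & \xrightarrow{\quad h\quad} & \Omega\\
{\scriptstyle c}\big\downarrow & & \big\downarrow{\scriptstyle\mathsf{out}}\\
\hat O(X,f) & \xrightarrow{\quad\hat Oh\quad} & \hat O\Omega
\end{array}$$

Terminality of the upper right corner supplies exactly one $h$. Terminality of the lower right corner makes the square commute. This gives Theorem 6.3 of Alexandru et al. [2025].

**Theorem 4.1.** *The coalgebra $(\Omega,\mathsf{out})$ is final for $\hat O$. The unique morphism into it from any coalgebra on $(X,f)$ is $\mathsf{elmts}^{-1}\circ f$.*

The operational content of the theorem can now be read off. To *run* $c$ from a seed $x$, stop if $c(x)=\star$, and otherwise, for $c(x)=(a,x')$, emit $a$ and continue from $x'$.

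**Corollary 4.2.** *The run of any $\hat O$-coalgebra on $(X,f)$ from a seed $x$ emits the ordered list with multiset $f(x)$ and then stops.*

This corollary also yields finality when no order axioms are assumed. For any binary relation $R$ on any set $A$, define $A^*_R$ and $\hat O_R$ by replacing $\le$ with $R$ in Section 2. Thus $w\in A^*_R$ means that $w_i\mathrel Rw_j$ for all $i<j$.

**Corollary 4.3.** *The object $(A^*_R,\mathsf{elmts})$ carries a final $\hat O_R$-coalgebra.*

Taking $R=A\times A$ gives Theorem 6.2 of Alexandru et al. [2025], on unordered lists. Taking a total preorder gives the set-theoretic statement under the hypotheses listed for their Agda development, which do not include antisymmetry.

*Remark.* Insertion sort uses unfolds with early return, specified by a morphism $c\colon(X,f)\to\hat O(\Omega+(X,f))$. These need no further work. The unique morphism $h\colon(X,f)\to\Omega$ satisfies $\mathsf{out}\circ h=\hat O[\mathsf{id},h]\circ c$, since $\hat O\Omega$ is terminal.

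## 5 Related Work

The theorem and its setting are due to Alexandru et al. [2025]. Their proof first treats unordered lists. It inverts the initial algebra by Lambek's lemma, orders multisets by size, and passes from the slice category to families of fibres. It then defines a family of maps by well-founded recursion, verifies that the recursive call decreases, and obtains uniqueness by a diagram chase. A second pass through the definition, with a lemma on minima, shows that the output is ordered. Of these steps we keep only the invertibility of $\mathsf{in}$, which we check directly. Lemma 3.1 replaces the rest.

Alexandru et al. [2026] introduce *well-founded functors* on families indexed by a well-founded relation. They show that every coalgebra for such a functor is *recursive*: it has a unique coalgebra-to-algebra morphism into every algebra. This offers a second route to Theorem 4.1, by showing that $\hat O$ is well-founded and applying their theorem to the invertible algebra $\mathsf{in}$. Their result reaches far beyond sorting. For the present theorem, that route needs the general recursion theorem and a termination measure, where ours needs only Lemma 3.1.

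The correspondence between ordered lists and multisets is classical. Kupke et al. [2023] use it to implement finite multisets without quotients, and their fresh lists are built by the prepending rule of Lemma 3.2. Choudhury and Wong [2025] study sorting functions through sections of $\mathsf{elmts}$. Closest in spirit, Grodin et al. [2025] use the contractibility of the type of sorted permutations of a list to identify the behaviour of all sorting algorithms. They also point out that contractibility fails for preorders.

It is folklore that a terminal object preserved by a functor carries its final coalgebra. This is the case in which the terminal sequence [Barr 1993], dual to the construction of Adámek [1974], converges in zero steps. We know of no earlier application of this fact to $\hat O$.

## 6 Discussion

Our proof uses finiteness of multisets in Lemma 3.1, where the support is listed in increasing order. In a foundational development, the basic facts about finite sets and lists used there would be proved by induction. None of them concerns a coalgebra or its termination.

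Terminality depends on antisymmetry. If $a\le b\le a$ with $a\ne b$, then $\langle a,b\rangle$ and $\langle b,a\rangle$ are ordered lists with the same index. For this reason Corollary 4.3 has to follow the run of the coalgebra, in the manner of the informal explanation in Alexandru et al. [2025, Section 6]. Search trees and heaps are likewise not determined by their elements, and we do not treat them.

Like the original theorem, our result is set-theoretic, and we have not mechanised the proof. The formula $\mathsf{elmts}^{-1}\circ f$ describes the function that an unfold computes. A program meant to perform the particular comparisons of selection sort should still iterate its coalgebra. Corollary 4.2 guarantees that doing so gives this function.

## 7 Conclusion and Future Work

Over a total order, ordered lists form a terminal object among multiset-indexed sets, and $\hat O$ preserves this object. That suffices for finality. A natural next step is to carry the argument into cubical Agda, where terminality would say that each type of ordered lists over a given multiset is contractible. One could then test how much equational reasoning about transports this saves.

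## References

Jiří Adámek. 1974. Free Algebras and Automata Realizations in the Language of Categories. *Commentationes Mathematicae Universitatis Carolinae* 15, 4, 589–602.

Cass Alexandru, Vikraman Choudhury, Jurriaan Rot, and Niels van der Weide. 2025. Intrinsically Correct Sorting in Cubical Agda. In *Certified Programs and Proofs (CPP 2025)*. ACM. arXiv:2412.08362.

Cass Alexandru, Henning Urbat, and Thorsten Wißmann. 2026. Intrinsically Correct Algorithms and Recursive Coalgebras. *Proc. ACM Program. Lang.* 10, PLDI, Article 231. arXiv:2512.10748.

Michael Barr. 1993. Terminal Coalgebras in Well-Founded Set Theory. *Theoretical Computer Science* 114, 2, 299–315.

Vikraman Choudhury and Wind Wong. 2025. Symmetries in Sorting. arXiv:2512.07349. Also in *TYPES 2025* (LIPIcs, Vol. 384).

Harrison Grodin, Runming Li, and Robert Harper. 2025. Abstraction Functions as Types. arXiv:2502.20496.

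Ralf Hinze, Daniel W. H. James, Thomas Harper, Nicolas Wu, and José Pedro Magalhães. 2012. Sorting with Bialgebras and Distributive Laws. In *Workshop on Generic Programming (WGP 2012)*. ACM, 69–80.

Clemens Kupke, Fredrik Nordvall Forsberg, and Sean Watters. 2023. A Fresh Look at Commutativity: Free Algebraic Structures via Fresh Lists. In *Asian Symposium on Programming Languages and Systems (APLAS 2023)*. Springer.

## A Proofs for Sections 3 and 4

### A.1 Terminal Object

**Lemma** (3.1). *The map $\mathsf{elmts}\colon A^*_\le\to\mathcal M(A)$ is a bijection. Hence $\Omega$ is terminal.*

*Proof.* Let $\varphi\in\mathcal M(A)$, and number its support as $a_1<\dots<a_k$. (Give $a$ the number $\#\{b\in\varphi\mid b\le a\}$, counting distinct elements. This is a strictly increasing map from the $k$-element support to $\{1,\dots,k\}$, so it is bijective.)

A list has multiset $\varphi$ exactly when it consists of $\varphi(a_i)$ copies of each $a_i$. Such a list is ordered exactly when, for all $i<j$, every copy of $a_i$ precedes every copy of $a_j$. So there is exactly one ordered list with multiset $\varphi$, namely

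$$\langle\,\underbrace{a_1,\dots,a_1}_{\varphi(a_1)},\ \dots,\ \underbrace{a_k,\dots,a_k}_{\varphi(a_k)}\,\rangle,$$

which is empty if $k=0$.

A morphism $(X,f)\to\Omega$ is a function $h\colon X\to A^*_\le$ with $\mathsf{elmts}\circ h=f$. This equation has the unique solution $h=\mathsf{elmts}^{-1}\circ f$. □

**Lemma** (3.2). *The map $\mathsf{in}$ is an isomorphism $\hat O\Omega\to\Omega$.*

*Proof.* Every list is either empty, and then ordered, or uniquely of the form $a:w$. The list $a:w$ is ordered exactly when $w$ is ordered and $a\le b$ for every entry $b$ of $w$, that is, when $(a,w)\in A\times_\le A^*_\le$. Thus $\mathsf{in}$ is well defined and bijective. Since $\mathsf{elmts}(\langle\rangle)=0$ and $\mathsf{elmts}(a:w)=\eta(a)\uplus\mathsf{elmts}(w)$, it preserves indices, and hence so does its inverse. □

### A.2 Final Coalgebra

**Theorem** (4.1). *The coalgebra $(\Omega,\mathsf{out})$ is final for $\hat O$. The unique morphism into it from any coalgebra on $(X,f)$ is $\mathsf{elmts}^{-1}\circ f$.*

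*Proof.* Let $c$ be a coalgebra on $(X,f)$. By Lemma 3.1 there is exactly one morphism $h\colon(X,f)\to\Omega$, namely $\mathsf{elmts}^{-1}\circ f$. By Lemma 3.2, $\hat O\Omega$ is isomorphic to $\Omega$, so it is terminal too. The morphisms $\mathsf{out}\circ h$ and $\hat Oh\circ c$ both go from $(X,f)$ to $\hat O\Omega$, so they are equal. □

### A.3 Consequences

**Corollary** (4.2). *The run of any $\hat O$-coalgebra on $(X,f)$ from a seed $x$ emits the ordered list with multiset $f(x)$ and then stops.*

*Proof.* Let $c$ be the coalgebra and $h=\mathsf{elmts}^{-1}\circ f$. The equation $\mathsf{out}\circ h=\hat Oh\circ c$ says that

$$h(x)=\begin{cases}\langle\rangle & \text{if } c(x)=\star,\\ a:h(x') & \text{if } c(x)=(a,x').\end{cases}\tag{1}$$

So each step emits and removes the head of the finite list $h(x)$, and the run stops exactly when that list is exhausted. □

**Corollary** (4.3). *The object $(A^*_R,\mathsf{elmts})$ carries a final $\hat O_R$-coalgebra.*

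*Proof.* The proof of Lemma 3.2 uses no order axiom, so $\mathsf{out}$ is an $\hat O_R$-coalgebra on this object. Let $c$ be any $\hat O_R$-coalgebra on $(X,f)$. A coalgebra morphism from $c$ to $\mathsf{out}$ is precisely an index-preserving map $h\colon X\to A^*_R$ satisfying (1).

Replace every element of $A$ by a single symbol $\bullet$, both in the outputs of $c$ and in the indices, adding up multiplicities. This gives a coalgebra for the totally ordered set $\{\bullet\}$ with the same transitions between seeds. By Corollary 4.2, the run from any $x=x_0$ is therefore finite, say

$$c(x_{i-1})=(a_i,x_i)\quad(1\le i\le n),\qquad c(x_n)=\star.$$

Equation (1) forces $h(x)=\langle a_1,\dots,a_n\rangle$, and this definition of $h$ satisfies (1). Since $c$ preserves indices,

$$f(x_i)=\eta(a_{i+1})\uplus\dots\uplus\eta(a_n)\qquad(0\le i\le n).$$

For $i=0$ this says that $h$ preserves indices. For $i\ge1$, the side condition on $(a_i,x_i)$ now gives $a_i\mathrel Ra_j$ for all $j>i$. Hence $h(x)\in A^*_R$. □
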